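\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ourrule}{Rule}
\def\tr{{\rm Tr}}
\def\>{\rangle}
\def\<{\langle}
\def\ot{\otimes}
\def\id{\openone}
\def\kk#1{|#1\rangle\!\rangle}
\def\bb#1{\langle\!\langle#1|}

\begin{document}

\title{Complete independence of the permutation separability criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation criterion certifies entanglement when a rearrangement of the density matrix has trace norm above one. Wocjan and Horodecki classified these criteria up to combinatorial equivalence. Clarisse and Wocjan shortened their list and conjectured that no criterion left on it is stronger than another. We prove more than this conjecture: every criterion on the list detects states that all the others miss. This holds for any number of parties and any local dimension, with the single, necessary exception of two qubits. We then show that, in one fixed local dimension that does not depend on the number of parties, every subset of the criteria is exactly the set violated by some state. If the dimension is unrestricted, the trace norms can be prescribed at will, subject only to their obvious lower bounds. For local dimension at least three we also determine which generalized partial transposition criteria of Chen and Wu are redundant.
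\end{abstract}

\maketitle

\section{Introduction}

Among the tests for entanglement that can be evaluated directly from a density matrix, the best known are partial transposition \cite{Peres,HHH96} and realignment \cite{Rudolph,ChenWu03}. Both rearrange the entries of the matrix and compare the trace norm of the result with one. For $r$ parties, each permutation of the $2r$ matrix indices gives a test of this kind \cite{HHH02}. Chen and Wu \cite{ChenWu02} considered a larger family, in which the rearranged matrix may be rectangular. These tests have since been developed in several directions, see e.g. \cite{JLN,Liu}.

It is natural to ask how many of the tests are really needed. After the work of Fan \cite{Fan} on three parties, Wocjan and Horodecki \cite{WH} showed that the permutations fall into $\frac12\binom{2r}{r}-1$ nontrivial combinatorial classes. They left open which classes differ in their power to detect entanglement. Clarisse and Wocjan \cite{CW} noticed that Hermiticity merges most classes in pairs. This leaves
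\begin{equation}\label{eq:N}
N_r=\frac14\left[\binom{2r}{r}+2^r+\binom{r}{r/2}\right]-1
\end{equation}
criteria, where the last binomial coefficient is zero for odd $r$. They conjectured that none of these is stronger than any other. They established this for $r\le4$, partly by numerical search, and checked numerically for $r\le 8$ that the norms are distinct functions. To our knowledge the conjecture has remained open.

In this paper we prove the conjecture and two stronger statements. Theorem~\ref{thm:one} says that no criterion is implied even by all the others together, already for qubits when $r\ge3$. Hence $N_r$ is exactly the number of tests required. Theorem~\ref{thm:two} says that, in a sufficiently large but fixed local dimension, the $N_r$ norms can be varied independently around the threshold. All $2^{N_r}$ combinations of outcomes therefore occur, and there is no logical relation of any kind between the criteria.

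\section{Definition of the criteria}

We consider $r\ge2$ subsystems, each with basis $|0\>,\ldots,|d-1\>$. Up to the order of rows and columns, a rearrangement is fixed by saying which of the $2r$ indices label the rows. We record this by a partition $\gamma=(R,C,T,F)$ of $\{1,\ldots,r\}$, in which parts may be empty. Subsystems in $R$ send both indices to the rows, and those in $C$ send both to the columns. Subsystems in $T$ are transposed, and those in $F$ are left alone. In the graphical notation of \cite{WH} the four parts are the tails and heads of arrows, the loops, and the free subsystems. We call the members of $R\cup C$ {\em active} and the members of $S=T\cup F$ {\em spectators}.

Let $\kk{O}$ be the column of entries of a matrix $O$. The rearrangement is the linear map
\begin{equation}
\Lambda_\gamma(O_R\ot O_C\ot O_T\ot O_F)=\kk{O_R}\bb{O_C^\dagger}\ot O_T^\top\ot O_F .
\end{equation}
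We write $\|\rho\|_\gamma=\|\Lambda_\gamma(\rho)\|$, where $\|\cdot\|$ is the trace norm. This norm is multiplicative under tensor products and is unchanged if we add unused levels to the subsystems. It equals one on pure product states, so it is at most one on separable states. We say that $\gamma$ {\em detects} $\rho$ if $\|\rho\|_\gamma>1$.

Exchanging $R$ with $C$ and $T$ with $F$ transposes the rearranged matrix. Exchanging only $T$ with $F$ amounts to replacing $\rho$ by $\rho^\top=\bar\rho$. Thus $\|\rho\|_\gamma$ depends only on the unordered pairs $\{R,C\}$ and $\{T,F\}$, and by a {\em criterion} we mean a partition up to these exchanges. We discard the trivial criterion, for which $\Lambda_\gamma$ is the identity. The others are of three kinds:
\begin{itemize}
\item {\em transpositions}, where $R$ and $C$ are both empty;
\item {\em one-sided} criteria, where exactly one of them is empty;
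\item {\em two-sided} criteria, where neither is empty.
\end{itemize}
Together they form the family of Chen and Wu. The {\em permutation criteria} are those with $|R|=|C|$, and we call this common size the {\em level}. There are $N_r$ of them \cite{CW}.

We denote the partial transpose on a set $J$ of subsystems by $\rho^{\Gamma_J}$. A state is {\em fully PPT} if $\rho^{\Gamma_J}\ge0$ for all $J$, that is, if no transposition detects it. The Pauli matrices are $I,X,Y,Z$, and strings of them denote tensor products.

\section{Irredundancy: a sufficient condition for true independence}

\begin{definition}[True independence and irredundancy]
A family of criteria is truly independent if, for any two distinct members $\gamma,\gamma'$, some state is detected by $\gamma$ but not by $\gamma'$. It is irredundant if every member detects a state that no other member detects.
\end{definition}

The conjecture of \cite{CW} asserts the first property, and we shall prove the second. We repeatedly use the duality formula
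\begin{equation}\label{eq:dual}
\|M\|=\max_U {\rm Re}\,\tr(U^\dagger M),
\end{equation}
where $U$ runs over contractions, i.e., matrices of operator norm at most one. We first dispose of the one-sided criteria.

\begin{lemma}[One-sided criteria]\label{lem:onesided}
No one-sided criterion detects a fully PPT state.
\end{lemma}
\begin{proof}
We may assume $C=\emptyset$ and, after replacing $\rho$ by $\rho^{\Gamma_T}$, also $T=\emptyset$. Write $\rho=\sum_{il}|i\>\<l|_R\ot\rho_{il}$. Then $\Lambda_\gamma(\rho)$ is the column of blocks $\rho_{il}$. By (\ref{eq:dual}), its norm equals ${\rm Re}\,\tr(V^\dagger\rho)$ for some $V=\sum_{il}|i\>\<l|\ot V_{il}$ with
\[
\tr_R V^\dagger V=\sum_{il}V_{il}^\dagger V_{il}\le\id .
\]
A state with $\rho^{\Gamma_R}\ge0$ satisfies the reduction inequality $\rho\le\id_R\ot\rho_S$, where $\rho_S=\tr_R\rho$ \cite{HH99,CAG}. The Cauchy--Schwarz inequality now gives
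\[
|\tr(V^\dagger\rho)|^2\le\tr(\rho V^\dagger V)\le\tr(\rho_S\,\tr_RV^\dagger V)\le1 .\qedhere
\]
\end{proof}

Next we find separable states that stay strictly below the threshold. If $a=\bigotimes_j a_j$ is a product of real unit vectors, then $\Lambda_\gamma(|a\>\<a|)=u_av_a^\dagger$ with the unit vectors
\[
u_a=a_R\ot a_R\ot a_S,\qquad v_a=a_C\ot a_C\ot a_S .
\]
For a second such vector $b$, put $c_j=\<a_j|b_j\>$ and $c_J=\prod_{j\in J}c_j$. Then
\begin{equation}\label{eq:overlap}
\<u_a|u_b\>=c_R^2c_S,\qquad \<v_a|v_b\>=c_C^2c_S .
\end{equation}

\begin{lemma}[Mixtures of two product states]\label{lem:two}
If $c_R^2c_S\ne c_C^2c_S$, then $\tau=\frac12(|a\>\<a|+|b\>\<b|)$ satisfies $\|\tau\|_\gamma<1$.
\end{lemma}
\begin{proof}
If the norm is one, some contraction $U$ has $\<u_a|U|v_a\>=\<u_b|U|v_b\>=1$. This forces $U^\dagger u_a=v_a$ and $Uv_b=u_b$. Hence the two overlaps in (\ref{eq:overlap}) are equal.
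\end{proof}

\section{States detected by exactly one criterion}

\begin{theorem}[Irredundancy]\label{thm:one}
Let $r,d\ge2$, and let $\gamma$ be a transposition or a two-sided criterion. If $d=2$, exclude the case in which $S=\emptyset$ and $\min(|R|,|C|)=1$. Then there is a nonempty open set of states that are detected by $\gamma$ and by no other criterion.
\end{theorem}

For permutation criteria the excluded case arises only when $r=d=2$.

The proof uses two rules, called {\tt tilting} and {\tt seeding}. Call two distinct two-sided criteria {\em siblings} if they have the same pair $\{R,C\}$. Tilting reduces our task to separating $\gamma$ from its siblings, and seeding supplies states that do this.

\begin{definition}[Seed]
A seed for a two-sided criterion $\gamma$ consists of a fully PPT state $\sigma$ that no sibling of $\gamma$ detects, a Hermitian operator $W$, and two standard basis vectors $a,b$, such that
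\begin{enumerate}
\item $\Lambda_\gamma(W)$ is a contraction and $\tr(W\sigma)>1$;
\item $\<a|W|a\>=\<b|W|b\>=1$;
\item $a$ and $b$ differ on some subsystem in $R$ and on some subsystem in $C$.
\end{enumerate}
\end{definition}

\begin{ourrule}[Tilting]
If $\gamma$ has a seed, then some fully PPT state on the same space is detected by $\gamma$ and by no other criterion.
\end{ourrule}
\begin{proof}
Put $U=\Lambda_\gamma(W)$. Since $\Lambda_\gamma$ only moves entries, $\tr(U^\dagger\Lambda_\gamma(\rho))=\tr(W\rho)$ for all $\rho$. Condition 2 therefore gives $Uv_a=u_a$ and $Uv_b=u_b$. Condition 3 gives $u_a\perp u_b$ and $v_a\perp v_b$.

We replace $b$ by a nearby product vector. Let $D$ be the set of subsystems on which $a$ and $b$ differ. For large $M$, consider the points $w$ of the hyperplane $\sum_{j\in R}w_j=\sum_{j\in C}w_j$ in $\mathbb R^r$ with
\[
w_j>M\quad(j\in D),\qquad 0<w_j<1/M\quad(j\notin D).
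\]
They form a relatively open set, which is nonempty because $D$ meets both $R$ and $C$. Every other unordered pair $\{R',C'\}$ of disjoint sets, not both empty, defines a different hyperplane. We choose $w$ outside all of these and put $c_j=e^{-w_j}$. Then
\begin{equation}\label{eq:generic}
c_R=c_C,\qquad c_{R'}\ne c_{C'}\ \text{ for every other such pair.}
\end{equation}
Let $b'=\bigotimes_j\big(c_ja_j+\sqrt{1-c_j^2}\,a_j^\perp\big)$. Here $a_j^\perp=b_j$ for $j\in D$, and otherwise $a_j^\perp$ is any basis vector different from $a_j$. As $M\to\infty$, we have $b'\to b$.

By (\ref{eq:overlap}) and (\ref{eq:generic}) we can write, with one and the same $\alpha$,
\[
u_{b'}=\alpha u_a+\sqrt{1-\alpha^2}\,u',\qquad v_{b'}=\alpha v_a+\sqrt{1-\alpha^2}\,v',
\]
where $u'\perp u_a$ and $v'\perp v_a$ are unit vectors. In the limit, $\alpha\to0$, $u'\to u_b$ and $v'\to v_b$. So there are unitaries $V_1,V_2$ tending to the identity such that $V_1$ fixes $u_a$ and maps $u_b$ to $u'$, while $V_2$ fixes $v_a$ and maps $v_b$ to $v'$. The contraction $U'=V_1UV_2^\dagger$ maps $v_a$ to $u_a$ and $v_{b'}$ to $u_{b'}$. Fix $M$ so large that ${\rm Re}\,\tr(U'^\dagger\Lambda_\gamma(\sigma))>1$, and set
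\[
\tau=\tfrac12(|a\>\<a|+|b'\>\<b'|),\qquad\rho=(1-\epsilon)\tau+\epsilon\sigma .
\]
Inserting $U'$ in (\ref{eq:dual}) shows that $\|\rho\|_\gamma>1$ for all $0<\epsilon\le1$. The state $\rho$ is fully PPT, and by convexity no sibling detects it. Every remaining criterion $\gamma'$ has $\|\tau\|_{\gamma'}<1$, by (\ref{eq:generic}) and Lemma~\ref{lem:two}. None of them detects $\rho$ when $\epsilon$ is small.
\end{proof}

\begin{ourrule}[Seeding]
Every two-sided criterion with $T=\emptyset$ that is allowed in Theorem~\ref{thm:one} has a seed.
\end{ourrule}
\begin{proof}
It suffices to use the spectators and one or two subsystems from each of $R$ and $C$. On every further active subsystem we append $|0\>\<0|$ to $\sigma$ and $W$, and $|0\>$ to $a$ and $b$. This preserves all requirements, and so does adding unused levels.

\medskip\noindent
{\em Case 1: $s=|S|\ge1$.} Take one qubit in $R$, one in $C$, and $s$ spectator qubits. We define an operator $G$ on the spectators. For $s=1$ let $G=\id$. For $s\ge2$ choose complementary binary words $y,\bar y$, both different from $0\ldots0$, and let $G$ exchange $|y\>$ and $|\bar y\>$ and fix all other basis vectors. In both cases $G$ is a real symmetric unitary.

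If $\emptyset\ne J\subsetneq S$, then $\Gamma_J$ moves the two off-diagonal entries of $G$ to another complementary pair of words, where the diagonal entries are one. So $G^{\Gamma_J}$ is positive, with operator norm $2$ and trace norm $2^s-2$.

Put $\mu=1/8$ and $2\lambda=1-\mu(1-2^{1-s})$. Define
\begin{align*}
\sigma&=2^{-s-2}\big[\id+\lambda(XXX+YYY)+\mu\,ZZ\ot G\big],\\
W&=\tfrac12\big[\id+XXX+YYY+ZZ\ot G\big],
\end{align*}
where the third Pauli letter acts on the first spectator. The strings $XXX$ and $YYY$ anticommute, and partial transposition can only change the sign of the second. Since $\sqrt2\lambda+2\mu<1$, the operator $\sigma$ is a fully PPT state.

The vectors $\kk I,\kk X,\kk Y,\kk Z$ are orthogonal, with squared length $2$. Hence the four terms in each bracket are rearranged into orthogonal blocks. It follows that $\Lambda_\gamma(W)$ is unitary and that
\[
\|\sigma\|_{(R,C,J,S\setminus J)}=\tfrac12\big(1+2\lambda+\mu2^{-s}\|G^{\Gamma_J}\|\big).
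\]
This equals one for every sibling, whereas $\tr(W\sigma)=\frac12(1+2\lambda+\mu)=1+\mu2^{-s}$. Take $a=|00\>|0\ldots0\>$ and $b=|11\>|0\ldots0\>$.

\medskip\noindent
{\em Case 2: $S=\emptyset$ and $|R|,|C|\ge2$.} There are no siblings. Take qubits $1,2\in R$ and $3,4\in C$, and let $H=H_1+H_2+H_3$ with
\begin{align*}
H_1&=XZXI+XIXZ+YZYI-YIYZ,\\
H_2&=IXIX+ZXZX+IYIY-ZYZY,\\
H_3&=XYXX+XXXY+YYYX-YXYY.
\end{align*}
In each string the first and third letters agree, so commutation is decided by the second and fourth. These read $ZI$ or $IZ$ in $H_1$, $XX$ or $YY$ in $H_2$, and $XY$ or $YX$ in $H_3$. Thus strings in the same line commute, and strings in different lines anticommute.

The product of the four signed terms in a line is $-\id$. On a joint eigenvector an odd number of them equal $-1$, so $H_i^2=4\,\id$ and $H^2=12\,\id$. Transposing any one qubit changes an even number of signs in each line. The same argument therefore gives $(H^{\Gamma_J})^2=12\,\id$ for all $J$, and
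\begin{equation}\label{eq:four}
\sigma=\tfrac1{16}\big(\id+H/\sqrt{12}\big)
\end{equation}
is a fully PPT state. Put
\[
W=\tfrac14\big(H+IIII+IZIZ+ZIZI+ZZZZ\big).
\]
Each two-letter Pauli string occurs exactly once as the left half of a term of $W$, and exactly once as a right half. So $\Lambda_\gamma(W)$ is unitary. We have $\tr(W\sigma)=(1+\sqrt{12})/4>1$. Take $a=|0000\>$ and $b=|1111\>$.

\medskip\noindent
{\em Case 3: $S=\emptyset$ and $d\ge3$.} Again there are no siblings. Take one qutrit in $R$ and one in $C$. With indices modulo $3$, let
\begin{align}
\sigma&=\frac2{21}\Big[\sum_{i,l}|ii\>\<ll|+2\sum_i|i,i+1\>\<i,i+1|+\frac12\sum_i|i+1,i\>\<i+1,i|\Big],\label{eq:qutrit}\\
W&=\sum_{i\ne l}|ii\>\<ll|+\sum_i|i,i+1\>\<i,i+1| .\nonumber
\end{align}
The nondiagonal blocks of the partial transpose of $\sigma$ are positive multiples of $\left(\begin{smallmatrix}2&1\\1&1/2\end{smallmatrix}\right)\ge0$. The matrix $\Lambda_\gamma(W)$ is a permutation matrix, and $\tr(W\sigma)=8/7$. Take $a=|01\>$ and $b=|12\>$.
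\end{proof}

The state in Case 3 is due to St\o rmer \cite{Stormer}, and $\id-W$ is the witness of the Choi map; for its relation to realignment see \cite{YuLiu}. The three-qubit part of Case 1 is a variant of known GHZ-diagonal bound entangled states \cite{Kay}. For transpositions we now use states of the kind introduced by D\"ur and Cirac \cite{DC}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\gamma$ be two-sided. The map $\Gamma_T$ preserves the set of fully PPT states and permutes the norms $\|\cdot\|_{\gamma'}$. We may therefore assume $T=\emptyset$. Seeding and tilting then give a state detected by $\gamma$ alone.

Let $\gamma$ be a transposition, and let $y$ be the indicator word of $T$. On $r$ qubits define, for $0\le\epsilon\le1$,
\[
\rho_\epsilon=\frac{1}{2^r-1}\Big[\id-|y\>\<y|+\epsilon\big(|0\ldots0\>\<1\ldots1|+|1\ldots1\>\<0\ldots0|\big)\Big].
\]
The off-diagonal entries of $\rho_\epsilon^{\Gamma_J}$ connect the indicator words of $J$ and of its complement. For $\epsilon>0$ a negative eigenvalue occurs exactly when one of these words is $y$. So $\gamma$ is the only transposition that detects $\rho_\epsilon$. Any criterion $\gamma'$ of another kind has an active subsystem. The diagonal state $\rho_0$ gives positive weight to two words that differ only on that subsystem, so $\|\rho_0\|_{\gamma'}<1$ by Lemma~\ref{lem:two} and convexity. This persists for small $\epsilon$.

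In either case, we finally admix a little of the maximally mixed state on the full space. Its partial transposes are positive definite, and its other norms are $d^{-|R'\cup C'|/2}<1$. All the required conditions then hold strictly, and hence on an open set.
\end{proof}

\begin{corollary}[Exact number of criteria]\label{cor:number}
For $(r,d)\ne(2,2)$ the $N_r$ permutation criteria are irredundant. In particular, the conjecture of Clarisse and Wocjan holds. For $d\ge3$, a subfamily of the criteria of Chen and Wu detects the same states as the whole family if and only if it contains all transpositions and all two-sided criteria. There are $4^{r-1}+2^r-(3^r+3)/2$ of these.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:one} and Lemma~\ref{lem:onesided}, only the count remains. There are $2^{r-1}-1$ transpositions, and as many two-sided criteria without spectators. The other two-sided criteria come from $4^r-2\cdot3^r+2$ partitions, four for each criterion.
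\end{proof}

The exception is necessary. Two-qubit PPT states are separable \cite{HHH96}, so there realignment adds nothing.

\section{States with prescribed norms}

Irredundancy still permits relations such as ``whenever these two criteria are both violated, so is a third''. We now exclude all such relations. The {\em norm vector} of a state $\rho$ is the list of the values $\|\rho\|_\gamma$ for the $N_r$ permutation criteria. Call a vector $(t_\gamma)$ {\em admissible} if its entries are positive and $t_\gamma\ge1$ for every transposition. Norm vectors are admissible, since partial transposition preserves the trace.

\begin{theorem}[Complete independence]\label{thm:two}
There is an absolute constant $d_0$ with the following property. For every $r\ge2$ there is $\epsilon_r>0$ such that each admissible vector with $\max_\gamma|t_\gamma-1|<\epsilon_r$ is the norm vector of an $r$-partite state of local dimension $d_0$.
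\end{theorem}

We make no attempt to optimize the constant, and take $d_0=64d_1$ with $d_1=3^{48}$. The proof uses four more rules: {\tt flagging}, {\tt amplifying}, {\tt damping} and {\tt marking}. The first turns the problem into one of convex geometry.

\begin{ourrule}[Flagging]
Every convex combination of norm vectors of states of local dimension $d_1$ is the norm vector of a state of local dimension $64d_1$.
\end{ourrule}
\begin{proof}
By Carath\'eodory's theorem we need at most $N_r+1\le4^r$ states $\rho_i$, with weights $p_i$. Consider words of length $r$ over $64$ letters. At most $2^r64^{r/2}=16^r$ words lie within Hamming distance $r/2$ of a given one. The greedy Gilbert--Varshamov procedure thus yields $4^r$ words $x_i$, any two of which differ in more than $r/2$ places. Let
\[
\rho=\sum_ip_i\,\rho_i\ot|x_i\>\<x_i|,
\]
where the $j$th subsystem holds the $j$th letter. A row label of $\Lambda_\gamma(\rho)$ contains all letters outside $C$, and a column label contains all letters outside $R$. As $|R|=|C|\le r/2$, different terms occupy disjoint rows and disjoint columns. Therefore $\|\rho\|_\gamma=\sum_ip_i\|\rho_i\|_\gamma$.
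\end{proof}

Let $\cal Q$ be the set of permutation criteria of level $k\ge1$. The {\em profile} of a fully PPT state of local dimension at most $d_1$ is the vector $(\|\rho\|_\gamma-1)_{\gamma\in\cal Q}$. Let $\cal K$ be the convex cone generated by all profiles. Our aim is to show that ${\cal K}=\mathbb R^{\cal Q}$.

A vector whose entries depend only on the level $k=1,\ldots,\lfloor r/2\rfloor$ is called a {\em level function}. We give it the value zero at $k=0$, and write $\Delta A(k)=A(k)-A(k-1)$.

\begin{ourrule}[Amplifying]
The cone $\cal K$ contains a level function $A$ with $\frac14\le\Delta A(k)\le\frac{13}{12}$ for all $k$.
\end{ourrule}
\begin{proof}
We average entangled states over blocks of subsystems of every size $m=2,\ldots,r$.

{\em Block states.} Let $\omega_2$ be the state (\ref{eq:qutrit}). For odd $m\ge3$ we use an analogue of the generalized Smolin states \cite{AH},
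\[
\omega_m=2^{-m}\Big[\id+\tfrac1{\sqrt3}\big(X^{\ot m}+Y^{\ot m}+Z^{\ot m}\big)\Big].
\]
The three strings anticommute and partial transposition only affects a sign, so $\omega_m$ is fully PPT. Suppose that $j\ge1$ of its qubits are active. If both $R$ and $C$ meet the block, the four terms are rearranged into orthogonal blocks, and the norm is $(1+\sqrt3)2^{-j/2}$. If only $R$ does, the rearranged matrix $M$ satisfies $M^\dagger M=2^{j+1-2m}\id$ on a space of dimension $2^{m-j}$, and the norm is $2^{(1-j)/2}$. The same holds if only $C$ does. For even $m\ge4$ let $\omega_m=\omega_{m-1}\ot I/2$. The last qubit contributes a factor $2^{-1/2}$ if it is active, and a factor one otherwise.

Place $\omega_m^{\ot48}$ on a uniformly random ordered block of $m$ subsystems, and put the other subsystems in a pure product state. The norm does not depend on which spectators are transposed. Let $f_m(i,l)$ be its mean, given that the block has $i$ members in $R$ and $l$ in $C$. We write $j=i+l$ throughout. Then $f_m(0,0)=1$ and
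\begin{equation}\label{eq:f}
\begin{aligned}
&f_m(1,1)\ge433, && 0\le f_m(i,l)\le1\quad\text{for }(i,l)\ne(1,1),\\
&f_m(i,l)\ge1-2/m\quad\text{for }j=1,\qquad && f_m(i,l)\le2^{3-j}\quad\text{for }j\ge3 .
\end{aligned}
\end{equation}
For $m=2$ this follows from $(8/7)^{48}>433$ and Lemma~\ref{lem:onesided}. For $m\ge3$ it follows from the formulas above. Indeed, $1+\sqrt3<2^{3/2}$, and for even $m$ the last qubit is active with probability $j/m$, so that $f_m(1,1)\ge\frac12\big((1+\sqrt3)/2\big)^{48}$.

Let $\chi$ be the indicator of $(i,l)=(1,1)$, and put $e_m=(f_m-1)(1-\chi)$. With $\eta_m=1/(f_m(1,1)-1)\le1/432$ we have $\eta_m(f_m-1)=\chi+\eta_me_m$. Writing $\mathbb E_m$ for the average over blocks of size $m$, we obtain a level function in $\cal K$:
\begin{equation}\label{eq:A}
A(k)=r\sum_{m=2}^r\frac{\mathbb E_m[\chi+\eta_me_m]}{m(m-1)} .
\end{equation}

{\em An averaging identity.} Let $\phi(i,l)$ vanish for $j\le1$, and let $\bar\phi_j$ be its average over the $j$-element subsets of the $2k$ active subsystems. Then
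\begin{equation}\label{eq:avg}
r\sum_{m=2}^r\frac{\mathbb E_m[\phi]}{m(m-1)}=2k\sum_{j=2}^{2k}\frac{\bar\phi_j}{j(j-1)} .
\end{equation}
To see this, order all subsystems at random and use the first $m$ as the block. Given the block as a set, positions $1$ and $m$ are both active with probability $j(j-1)/(m(m-1))$. Hence $\mathbb E_m[\phi]/(m(m-1))$ is the expectation of the variable that equals $\phi/(j(j-1))$ on this event and zero otherwise. Position $1$ is active with probability $2k/r$. In that case, as $m$ runs through the later active positions, $j$ takes each value $2,\ldots,2k$ once, and the first $j$ active subsystems form a uniformly random subset. This proves (\ref{eq:avg}).

{\em Increments.} By (\ref{eq:avg}), the terms with $\chi$ contribute $k^2/(2k-1)$ to (\ref{eq:A}). This function has increment $1$ at $k=1$, and increment $\frac12-\frac1{2(2k-1)(2k-3)}$ for $k\ge2$. All these values lie in $[\frac13,1]$.

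For the terms with $e_m$, pass from level $k$ to level $k-1$ by turning a random member of $R$ and a random member of $C$ into spectators. A block with $j$ active members is affected with probability at most $j/k$.

If $j=1$, then $e_m$ changes by at most $2/m$. Such blocks have probability at most $\mathbb E_m[j]=2km/r$. Before multiplication by $\eta_m$, they contribute in absolute value at most
\[
r\sum_{m=2}^r\frac1{m(m-1)}\cdot\frac{2km}r\cdot\frac1k\cdot\frac2m\le4 .
\]
If $j\ge2$, then $e_m$ changes by at most $2^{5-j}$. For $j\le5$ this holds because $-1\le e_m\le0$. For $j\ge6$ it follows from (\ref{eq:f}), since at least $j-2$ members stay active. By (\ref{eq:avg}), these blocks contribute at most
\[
2k\sum_{j\ge2}\frac jk\cdot\frac{2^{5-j}}{j(j-1)}\le32 .
\]
The total correction to $\Delta A(k)$ is thus at most $36/432=1/12$ in absolute value.
\end{proof}

\begin{ourrule}[Damping]
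The cone $\cal K$ contains every level function.
\end{ourrule}
\begin{proof}
We offset $A$ by classical states. Let $q=101$, let $L\subseteq\mathbb F_q^r$ be a linear code, and put $\rho_L=|L|^{-1}\sum_{x\in L}|x\>\<x|$. Denote by $L_J$ the subcode supported in $J$. Two codewords give entries in the same column of $\Lambda_\gamma(\rho_L)$ exactly when their difference lies in $L_R$, and in the same row exactly when it lies in $L_C$. So the nonzero part of this matrix is a direct sum of $|L|/(|L_R||L_C|)$ blocks of size $|L_R|\times|L_C|$, with all entries equal to $1/|L|$. It follows that
\[
\|\rho_L\|_\gamma=(|L_R||L_C|)^{-1/2}.
\]

For $m=1,\ldots,\lfloor r/2\rfloor$ let $L$ be the kernel of a uniformly random $(m-1)\times r$ matrix. The average $D_m$ of $1-\|\rho_L\|_\gamma$ is a level function with values in $[0,1]$, and $-D_m\in\cal K$. We show that $D_m$ is close to the step function $\theta_m$, which equals one for $k\ge m$ and zero otherwise.

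If $k\ge m$, both $L_R$ and $L_C$ have dimension at least $k-m+1$, so $1-D_m(k)\le q^{m-k-1}$. If $k<m$, a union bound over one-dimensional subspaces shows that $L_R\ne0$ with probability at most $\frac{q^k-1}{q-1}q^{1-m}\le2q^{k-m}$. The same holds for $L_C$, so $D_m(k)\le4q^{k-m}$. For each $k$ we get
\[
\sum_m|D_m(k)-\theta_m(k)|\le\frac5{q-1}=\frac1{20}.
\]
Consequently $\Delta D_m(k)=\delta_{km}+E_{km}$, where the absolute row sums of $E$ are at most $1/10$. The matrix $\id+E$ is invertible, so the $D_m$ form a basis of the level functions.

Write $A=\sum_mp_mD_m$, that is, $p=(\id+E)^{-1}\Delta A$. The Neumann series gives
\[
p_m\ge\frac14-\frac19\cdot\frac{13}{12}>0 .
\]
Hence $D_m=p_m^{-1}\big(A-\sum_{l\ne m}p_lD_l\big)$ lies in $\cal K$. The cone contains both signs of every basis vector, which proves the rule.
\end{proof}

\begin{ourrule}[Marking]
For every $\gamma\in\cal Q$ there is a profile of the form $B-\beta\,{\bf e}_\gamma$, where $B$ is a level function, $\beta>0$, and ${\bf e}_\gamma$ is the unit vector at $\gamma$.
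\end{ourrule}
\begin{proof}
We use local dimension four and fix a partition $(R,C,T,F)$ representing $\gamma$. Start with the matrix unit $|0\ldots0\>\<2\ldots2|$. Form a second one by increasing by one exactly those $r$ indices that $\Lambda_\gamma$ sends to the rows. Let $V$ be the sum of the two, and set
\[
\rho=4^{-r}\big[\id+\tfrac14(V+V^\dagger)\big].
\]
Every partial transpose of $V+V^\dagger$ is a sum of four matrix units, so $\rho$ is a fully PPT state.

Let $\gamma'\in\cal Q$ have level $k$. On each subsystem, the index pairs occurring in $\id$, $V$ and $V^\dagger$ belong to three disjoint sets: the equal pairs, $\{0,1\}\times\{2,3\}$, and $\{2,3\}\times\{0,1\}$. Since $\gamma'$ is two-sided, the three operators are rearranged into disjoint rows and disjoint columns. Thus
\[
\|\rho\|_{\gamma'}=4^{-k}+4^{-r-1}\big(\|V\|_{\gamma'}+\|V^\dagger\|_{\gamma'}\big).
\]
The norm of $V$ is $\sqrt2$ if its two entries share a row or a column, and $2$ otherwise. They differ in $r$ indices, and each row or column label has $r$ indices. So the first case occurs only for the partitions $(R,C,T,F)$ and $(C,R,F,T)$. For $V^\dagger$ it occurs only for $(R,C,F,T)$ and $(C,R,T,F)$. These are exactly the partitions representing $\gamma$. Hence $\|\rho\|_{\gamma'}=4^{-k}+4^{-r}$ for $\gamma'\ne\gamma$, and the norm is strictly smaller than this for $\gamma'=\gamma$.
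\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By marking and damping, $\cal K$ contains every $-{\bf e}_\gamma$. It also contains the all-ones vector, which is a level function. Therefore ${\cal K}=\mathbb R^{\cal Q}$. The convex hull of the profiles thus contains a positive multiple of each vector $\pm{\bf e}_\gamma$, and hence a neighborhood of zero.

For each transposition $\pi$, Theorem~\ref{thm:one} gives a qubit state $\rho_\pi$ detected by $\pi$ alone. Given an admissible $t$, put
\[
p_\pi=\frac{t_\pi-1}{\|\rho_\pi\|_\pi-1}\ge0,\qquad p=\sum_\pi p_\pi,\qquad
z_\gamma=\frac{t_\gamma-1-\sum_\pi p_\pi(\|\rho_\pi\|_\gamma-1)}{1-p}\quad(\gamma\in{\cal Q}).
\]
If $t$ is close enough to $(1,\ldots,1)$, then $p<1$ and $z$ is a convex combination of profiles. Take the corresponding combination of norm vectors with total weight $1-p$, and add the norm vectors of the $\rho_\pi$ with weights $p_\pi$. The result is $t$. By flagging, it is the norm vector of a single state of local dimension $d_0$.
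\end{proof}

\begin{corollary}[All outcomes and all values occur]
Let $r\ge2$. For every $d\ge d_0$, each subset of the permutation criteria is exactly the set of permutation criteria that detect some state. If the local dimension may be any finite number, the norm vectors are precisely the admissible vectors.
\end{corollary}
\begin{proof}
For the first claim, take $t_\gamma=1+\epsilon_r/2$ on the subset and $t_\gamma=1$ elsewhere. For the second, let $t$ be admissible. For large $n$, Theorem~\ref{thm:two} gives a state $\rho$ with norm vector $(t_\gamma^{1/n})$. Then $\rho^{\ot n}$ has norm vector $t$.
\end{proof}

\section{Examples of independent criteria}

Table~\ref{tab:count} compares the count of \cite{WH} with the exact numbers in Corollary~\ref{cor:number}.

\begin{table}[h]
\begin{tabular}{l|rrrrr}
number of parties & 2 & 3 & 4 & 5 & 6\\ \hline
combinatorially independent criteria \cite{WH} & 2 & 9 & 34 & 125 & 461\\
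permutation criteria needed & 2 & 6 & 22 & 70 & 251\\
criteria of Chen and Wu needed & 2 & 9 & 38 & 165 & 722
\end{tabular}
\caption{Numbers of criteria for $d\ge3$. The middle row, obtained in \cite{CW} as an upper bound, is also exact for three or more qubits.}
\label{tab:count}
\end{table}

For three qubits one can do without tilting. Consider
\[
\rho=\tfrac18\big[\id+\tfrac25(XXX+YYY+ZZI)\big].
\]
This state is fully PPT because $\frac25(\sqrt2+1)<1$. Reshuffling qubits $1$ and $2$ gives four orthogonal blocks and the norm $11/10$. For either of the other two reshufflings, $\id$ and $ZZI$ merge into one block, and the norm is $(4+\sqrt{29})/10<1$. So exactly one of the six permutation criteria detects $\rho$.

For four parties there are seven transpositions, twelve criteria of level one and three of level two. Those of level one form six pairs of siblings, which Case 1 of seeding separates with $G$ equal to the swap of the two spectators. In \cite{CW} the criteria of level two were distinguished from those of level one by means of qutrit states. Tilting the state (\ref{eq:four}) isolates each of them on qubits.

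\section{Concluding remarks}

The reductions found in \cite{WH} and \cite{CW} are the only ones possible. Except for two qubits, omitting any of the remaining $N_r$ permutation criteria loses an open set of entangled states. Moreover, from a fixed local dimension on, the outcomes of any $N_r-1$ of the tests never determine the outcome of the last one.

Two questions remain. We do not know the smallest $d_0$ in Theorem~\ref{thm:two}, and we expect it to be far below our value. For qubits, we have also not decided whether the realignment of one subsystem against all the others is redundant in the family of Chen and Wu. When $r\ge3$ this is not a permutation criterion, so the answer does not affect the classification of the latter.

\end{document}
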